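\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\int_{\mathbb R}}
\newcommand{\sech}{\operatorname{sech}}
\allowdisplaybreaks[4]

\begin{document}
\title{Orthonormal Fermionic Ground States in $\R$\\
for All Particle Numbers and All $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization problem $J_N(p)$ associated with the fermionic
nonlinear Schr\"odinger system
\[
-u_j''-\Big(\sum_{i=1}^Nu_i^2\Big)^{p-1}u_j=\mu_ju_j\quad\text{in }\R,
\qquad j=1,\dots,N,
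\]
where $u_1,\dots,u_N$ are orthonormal. We prove that all strict binding
inequalities hold, and hence that $J_N(p)$ is attained, for every $N\ge2$ and
every $1<p<2$. This is the one-dimensional binding conjecture of
[Gontier--Lewin--Nazar, ARMA, 2021] in its whole range. The proof has two
ingredients: (i) a pointwise bound of the density which does not depend on $N$;
(ii) a proof that two distant ground states attract each other, even if their
decay rates are very different. Together with the recent proof of the
one-dimensional Lieb--Thirring conjecture, it follows that for $N\ge2$ and
$1<p<3$ the problem $J_N(p)$ has a minimizer if and only if $p<2$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
For $N\ge1$, let $\cM_N$ be the set of all
$U=(u_1,\dots,u_N)\in H^1(\R;\R^N)$ whose components are orthonormal in
$L^2(\R)$. This paper is concerned with the variational problem
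\begin{equation}\label{JN}
J_N(p):=\inf_{U\in\cM_N}E_p(U),\qquad
E_p(U):=\inte|U'|^2dx-\frac1p\inte|U|^{2p}dx,\qquad 1<p<3,
\end{equation}
which was introduced by Gontier, Lewin and Nazar \cite{GLN} as a model of $N$
attractive fermions. After an orthogonal transformation, a minimizer solves
\begin{equation}\label{EL}
Hu_j=-\eta_j^2u_j,\qquad H:=-\partial_x^2-V,\qquad
V:=\rho^{p-1},\qquad\rho:=|U|^2,
\end{equation}
where $-\eta_1^2<\dots<-\eta_N^2<0$ are the lowest $N$ eigenvalues of $H$ and
$\eta_j>0$. A minimizer written in this form is called a \emph{ground state}.
The existence of ground states follows from the strict binding inequalities
\begin{equation}\label{bind}
J_N(p)<J_k(p)+J_{N-k}(p),\qquad k=1,\dots,N-1.
\end{equation}
In one dimension, \cite[Conjecture~2]{GLN} asserts that \eqref{bind} holds for
all $N\ge2$ and $1<p<2$, while \cite[Conjecture~5]{GLN} asserts that
$J_N(p)=NJ_1(p)$ is not attained for $N\ge2$ and $2\le p<3$.

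The second conjecture is now understood. Frank, Gontier and Lewin \cite{FGL}
proved it for $p=2$, and observed that the range $2<p<3$ is governed by the
one-dimensional Lieb--Thirring conjecture with the exponent
$\gamma=\frac1{p-1}+\frac12\in(1,\frac32)$. Chen, Guo, Luo and Wei proved the
nonexistence for $p$ slightly above $2$, first for $N=2$ in \cite{CGLW1} and
then for each fixed $N$ in \cite{CGLW2}. The Lieb--Thirring conjecture itself
was established by Read and Schulz \cite{RS} for $\gamma=1$, and in the
preprint \cite{OAI} for all $\frac12<\gamma<\frac32$.

The first conjecture corresponds to $\gamma>\frac32$ and is not covered by these
inequalities. It was proved in \cite[Theorems~3 and~4]{GLN} for all $N$ if
$p<p_c$, with the numerical estimate $p_c>1.614$, and for an unspecified
sequence $N_j\to\infty$ if $1<p<2$. The closest earlier result is
\cite[Theorem~1.6]{CGLW2}, which gives a minimizer for $2-\delta_N<p<2$, where
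$\delta_N>0$ comes from a compactness argument and depends on $N$. The
existence proofs of \cite{GLN,CGLW2} rest on the same criterion: two ground
states bind if the ratio of their decay rates is larger than $p-1$. As
$p\nearrow2$, this requires the two rates to agree up to $O(2-p)$, which is not
known uniformly in $N$. \emph{The purpose of this paper is to prove binding also
when that criterion fails}, and thereby to remove all restrictions on $N$ and
$p\in(1,2)$.

\subsection{Main results}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $N\ge2$ be arbitrary.
\begin{enumerate}
\item[(i).] If $1<p<2$, then the binding inequalities \eqref{bind} hold, and
$J_N(p)$ admits a minimizer.
\item[(ii).] If $2\le p<3$, then $J_N(p)=NJ_1(p)$, and $J_N(p)$ admits no
minimizer.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is the contribution of this paper. It proves
\cite[Conjecture~2]{GLN} in one dimension, and its proof does not use
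\cite{RS,OAI}. Part (ii) is a consequence of \cite{FGL,OAI}; it is recorded
because it shows that the range in (i) is optimal. In particular, one can take
$\delta_N=1$ for every $N$ in \cite[Theorem~1.6]{CGLW2}. The conjecture of
\cite{GLN} is also formulated in higher dimensions, where our ODE arguments do
not apply.
\end{remark}

Theorem~\ref{thm:main}~(i) is deduced from two further results. The first one
bounds the density independently of $N$. Set
\begin{equation}\label{rhobar}
b_0:=\Big(\frac{25}{26}\Big)^2,\qquad
\bar\rho:=\big(4pb_0^2\big)^{-\frac1{3-p}},\qquad
\bar V:=\bar\rho^{\,p-1}.
\end{equation}

\begin{theorem}\label{thm:sup}
Let $1<p\le2$ and $N\ge1$. Then every ground state of $J_N(p)$ satisfies
\begin{equation}\label{sup}
\rho\le\bar\rho\qquad\text{and}\qquad
|\rho'|\le2\rho\sqrt{(\bar V-V)/p}\qquad\text{in }\R.
\end{equation}
\end{theorem}

For $p=2$ this gives $\rho<0.147$, to be compared with the maximum $0.125$ of
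the density for $N=1$.

The second result describes how a ground state $U$ acts on the tail
$e^{-\eps x}$ of another ground state located far to its left. For
$0<\eps<\eta_N$ and $f\in e^{-\eps x}+C_c^\infty(\R)$, define
\begin{equation}\label{q}
q_\eps(f):=\inte(f'+\eps f)^2dx-\inte Vf^2dx
+\sum_{j=1}^N(\eta_j^2-\eps^2)\langle u_j,f\rangle^2\in[-\infty,\infty).
\end{equation}
The last sum is the cost of making $f$ orthogonal to $u_1,\dots,u_N$.

\begin{theorem}\label{thm:sign}
Let $1<p<2$, let $U$ be a ground state of $J_N(p)$, and assume that
\begin{equation}\label{range}
\sqrt{|J_1(p)|}\le\eps\le(p-1)\eta_N.
\end{equation}
Then $q_\eps(f)<0$ for some $f\in e^{-\eps x}+C_c^\infty(\R)$.
\end{theorem}

We now outline the proofs. Take two ground states with decay rates
$\eps\le\eta_N$. If the criterion of \cite{GLN} fails, then \eqref{range}
holds. We show that at a distance $R\gg1$ their interaction energy is at most a
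positive multiple of $[q_\eps(f)+o(1)]e^{-2\eps R}$. Hence
Theorem~\ref{thm:main}~(i) follows from Theorem~\ref{thm:sign} by induction on
$N$.

The difficulty of Theorem~\ref{thm:sign} is that the terms of \eqref{q} nearly
cancel as $p\nearrow2$. We capture this cancellation by a Wronskian identity for
the Green function, whose only error term contains the derivative of $V-c\rho$
for a constant $c$, and is thus of order $2-p$. Let $z$ be the first zero of the
solution of $H\phi=-\eps^2\phi$ which continues the tail $e^{-\eps x}$. On
$(-\infty,z]$, the concavity of $\rho\mapsto\rho^{p-1}$ yields
$\rho'\ge2\eps\rho$, and this produces a gain of order $2-p$. The error term is
estimated by Theorem~\ref{thm:sup} and absorbed by a shift of the spectral
parameter. No information on the shape of $\rho$ to the right of $z$, other
than \eqref{sup}, is needed.

Several tools have earlier origins. The orthonormalization of two distant
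states follows \cite{GLN}. The Wronskian identities \eqref{PG} are of the
classical type used for the KdV equation \cite{GGKM}, and are related to the
constants of motion of the cubic system in \cite[Section~4]{CGLW2}. For
Theorem~\ref{thm:sup}, we test the orthonormality in the direction of $U(x)$ as
in \cite{EF}, and we complete a square with an auxiliary function in the spirit
of \cite{BL,RS}.

The remaining sections are arranged in the following way. Section~2 contains
the a priori estimates, including Theorem~\ref{thm:sup}. The interaction of two
ground states is estimated in Section~3. Section~4 analyzes the left half-line,
Section~5 proves Theorem~\ref{thm:sign}, and Section~6 proves
Theorem~\ref{thm:main}. The elementary numerical inequalities are verified in
Appendix~A.

\section{A priori estimates of ground states}
In this section we bound the decay rate $\eta_N$ and prove
Theorem~\ref{thm:sup}. From now on we write $a:=p-1$ and $J_N:=J_N(p)$, and
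expressions such as $\langle f,Hf\rangle$ are understood as quadratic forms on
$H^1(\R)$. By Young's inequality, we have for $U\in\cM_N$ and
$0\le\mathcal V\in L^{p/a}(\R)$,
\begin{equation}\label{young}
E_p(U)\le\sum_{j=1}^N\langle u_j,(-\partial_x^2-\mathcal V)u_j\rangle
+\frac ap\inte\mathcal V^{p/a}dx,
\quad\text{with equality if }\mathcal V=|U|^{2a}.
\end{equation}
We use the following results of
\cite[Lemma~12, Theorem~14, Propositions~16 and~20]{GLN}.

\begin{lemma}\label{lem:GLN}
Let $1<p<3$ and $N,M\ge1$.
\begin{enumerate}
\item[(i).] $J_N<0$ and $J_{N+M}\le J_N+J_M$.
\item[(ii).] Up to an orthogonal transformation, every minimizer of $J_N$ is a
ground state in the sense of \eqref{EL}.
\item[(iii).] If $J_N$ and $J_M$ have ground states whose last eigenvalues are
$-\eta^2$ and $-\eps^2$, where $(p-1)\eta<\eps\le\eta$, then
$J_{N+M}<J_N+J_M$.
\item[(iv).] If $N\ge2$ and \eqref{bind} holds, then $J_N$ admits a minimizer.
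\end{enumerate}
\end{lemma}

The paper \cite{GLN} allows complex-valued functions, which makes no
difference. Indeed, \eqref{young} shows that both infima equal the infimum over
$\mathcal V$ of the sum of the first $N$ min-max levels plus
$\frac ap\int\mathcal V^{p/a}$. Moreover, eigenvalues on the line are simple, so
that eigenfunctions can be taken real.

Let $U$ be a ground state. Since $u_1$ has no zero, $\rho$ and $V$ are positive
and smooth. As $V$ vanishes at infinity, the $u_j$, and hence $V$, decay
exponentially. We may thus use the standard theory of Jost solutions
\cite{DT}. For $k>0$, the equation
\begin{equation}\label{ode}
\psi''=(k^2-V)\psi
\end{equation}
has a unique solution $\chi_k$ with $\chi_k\sim e^{kx}$ and
$\chi_k'\sim ke^{kx}$ as $x\to-\infty$, and $\chi_k,\chi_k'$ depend
continuously on $k$. Every solution independent of $\chi_k$ satisfies
$\psi\sim Ce^{-kx}$ and $\psi'/\psi\to-k$ as $x\to-\infty$, where $C\ne0$.
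Similar statements hold at $+\infty$. In particular, there are constants
$c_j^\pm\ne0$ such that
\begin{equation}\label{asy}
u_j\sim c_j^\pm e^{-\eta_j|x|},\qquad u_j'/u_j\to\mp\eta_j,\qquad
V\sim|c_N^\pm|^{2a}e^{-2a\eta_N|x|}\qquad\text{as }x\to\pm\infty.
\end{equation}

\subsection{Bounds of the last eigenvalue}
The next lemma sharpens estimates of the kind used in \cite{GLN}.

\begin{lemma}\label{lem:eta}
Let $1<p<2$, and let $U$ be a ground state of $J_N$. Then
\begin{equation}\label{etalow}
\eta_N^2\ge|J_1|\ge\frac{3-p}{p(p+1)}\Big(\frac a{4p}\Big)^{\frac a{3-p}}.
\end{equation}
If $p\le5/3$, then moreover $a^2\eta_N^2<|J_1|$.
\end{lemma}

\begin{proof}
Applying \eqref{young} to $(u_1,\dots,u_{N-1})$ with $\mathcal V=V$ gives
$J_{N-1}\le J_N+\eta_N^2$, where $J_0:=0$. Since $J_N\le J_{N-1}+J_1$, we obtain
$\eta_N^2\ge|J_1|$.

Set $T:=\int|U'|^2$ and $I:=\int\rho^p$. Minimality under dilations and
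\eqref{EL} yield
\begin{equation}\label{virial}
T=\frac a{2p}I,\qquad\sum_{j=1}^N\eta_j^2=\frac{p+1}{2p}I,\qquad
J_N=-\frac{3-p}{2p}I.
\end{equation}
For $N=1$, the ground state has the potential $V=p\eta^2\sech^2(a\eta x)$ up to
a translation, and $|J_1|=\frac{3-p}{p+1}\eta^2$. The concavity of
$t\mapsto\log\cosh\sqrt t$ gives $\sech^{2/a}t\le\sech^2(t/\sqrt a)$. Therefore
$1=\int V^{1/a}\le2(p\eta^2)^{1/a}/(\sqrt a\,\eta)$, that is,
$p\eta^2\ge(a/4p)^{a/(3-p)}$. This proves \eqref{etalow}.

It is known from \cite[Theorem~7]{FGL} that $J_N(2)=NJ_1(2)=-N/48$. By
scaling, this means $T\ge3(\int\rho^2)^2/N$. H\"older's inequality gives
$I/N\le(\int\rho^2/N)^a$. Hence $\frac a{2p}\,I/N\ge3(I/N)^{2/a}$, and
\eqref{virial} implies
\[
\eta_N^2\le\frac{p+1}{2p}\,\frac IN\le
\frac{p+1}{2p}\Big(\frac a{6p}\Big)^{\frac a{3-p}},
\qquad\text{so that}\qquad
\frac{a^2\eta_N^2}{|J_1|}\le
\frac{a^2(p+1)^2}{2(3-p)}\Big(\frac23\Big)^{\frac a{3-p}}.
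\]
The last expression increases with $p\in(1,2)$, because its logarithmic
derivative exceeds $2/a-2\log(3/2)>0$. At $p=5/3$ it equals
$\frac{32}{27}\sqrt{2/3}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sup}}
The idea is that the direction of $U$ cannot turn quickly without pushing
$\rho$ above its maximum. A high maximum would then force too much mass into
one direction.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:sup}]
Let $\rho_*=\rho(x_*)$ be the maximum of $\rho$, and set
\[
b:=\sqrt{\rho_*^a/p},\qquad w:=\frac{\rho'}{2\rho},\qquad n:=\frac U{|U|}.
\]

\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{w}
w'=2|n'|^2-\frac apV\qquad\text{and}\qquad w^2+\frac Vp\le b^2.
\end{equation}
By \eqref{EL}, the function $|U'|^2-\sum_j\eta_j^2u_j^2+\rho^p/p$ is constant,
and hence zero. It follows that
\[
\rho''=2|U'|^2+2\sum_{j=1}^N\eta_j^2u_j^2-2\rho^p=4|U'|^2-\frac{2a}p\rho^p.
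\]
Since $|U'|^2=\rho(w^2+|n'|^2)$, this is the identity in \eqref{w}. It implies
that $(w^2+V/p)'=4w|n'|^2$. If $w(x)>0$, then $w^2+V/p$ is nondecreasing from
$x$ up to the next zero of $w$, which exists by \eqref{asy}, and there it is at
most $b^2$. The case $w(x)<0$ is symmetric, and the case $w(x)=0$ is clear.

\medskip\noindent\textbf{Step 2.} For $x\ge x_*$, define
\[
\vartheta(x):=\min\Big\{\frac\pi2,\int_{x_*}^x|n'|\,dy\Big\},\qquad
\Phi:=\frac{\rho\,g(\vartheta)^2}{b-w},\qquad
g(\vartheta):=\frac{5\cos^2\vartheta}{2(2.6+\sin\vartheta)}.
\]
Note that $g(0)^2=b_0$, and that $g^2+\frac12g'^2\le\cos^2\vartheta$ by
Lemma~\ref{lem:g}. Since $a\le1$, \eqref{w} gives $|w|<b$ and
$w'\ge2\vartheta'^2-(b^2-w^2)$. Writing $X:=g\vartheta'/(b-w)$, we obtain almost
everywhere
\[
\Phi'=\frac\rho{b-w}\Big[2wg^2+2gg'\vartheta'+\frac{g^2w'}{b-w}\Big]
\ge\rho\big(-g^2+2g'X+2X^2\big)\ge-\rho\cos^2\vartheta.
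\]
We have $\Phi(x_*)=b_0\rho_*/b$, and $\Phi(+\infty)=0$ by \eqref{asy}. Let
$\xi:=n(x_*)$. As long as $\vartheta<\pi/2$, the angle between $n$ and $\xi$ is
at most $\vartheta$. Thus $(\xi\cdot U)^2\ge\rho\cos^2\vartheta$ on
$[x_*,\infty)$, and
\[
\int_{x_*}^\infty(\xi\cdot U)^2dx\ge\frac{b_0\rho_*}b.
\]
By reflection, the same bound holds on $(-\infty,x_*)$. Orthonormality gives
$\|\xi\cdot U\|_2=1$, so that $2b_0\rho_*\le b$. This is $\rho_*\le\bar\rho$,
and the bound of $\rho'$ now follows from \eqref{w}.
\end{proof}

\section{Energy estimate for two distant ground states}
This section reduces the binding of two ground states to the sign of
\eqref{q}.

\begin{proposition}\label{prop:glue}
Let $U$ and $\tilde U$ be ground states of $J_N$ and $J_M$, with eigenvalues
$-\eta_j^2$ and $-\tilde\eta_k^2$, and suppose that
$\eps:=\tilde\eta_M<\eta_N$. If $q_\eps(f)<0$ for some $f=e^{-\eps x}+\varphi$
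with $\varphi\in C_c^\infty(\R)$, then $J_{N+M}<J_N+J_M$.
\end{proposition}

\begin{proof}
All limits below are taken as $R\to\infty$. Let
$\tilde u_M\sim\tilde c\,e^{-\eps x}$ at $+\infty$, where we may assume
$\tilde c>0$, and set
\[
\sigma:=\tilde c\,e^{-\eps R},\qquad
\tilde V_R:=|\tilde U(\cdot+R)|^{2a},\qquad
V_R:=\max\{V,\tilde V_R\},\qquad H_R:=-\partial_x^2-V_R.
\]
Define $w_k:=\tilde u_k(\cdot+R)$ for $k<M$ and
$w_M:=\tilde u_M(\cdot+R)+\sigma\varphi$. By \eqref{asy},
\begin{equation}\label{wk}
|w_k|\le C\sigma e^{-\eps x}\ \text{ in }\R,\qquad
w_k/\sigma\to0\ \ (k<M),\qquad w_M/\sigma\to f\quad\text{pointwise}.
\end{equation}
Since $e^{-\eps x}\sqrt\rho\in L^1(\R)$, dominated convergence shows that
$c_{jk}:=\langle u_j,w_k\rangle$ satisfies $c_{jk}=o(\sigma)$ for $k<M$ and
$c_{jM}=\sigma\langle u_j,f\rangle+o(\sigma)$. The functions
$v_k:=w_k-\sum_jc_{jk}u_j$ are orthogonal to all $u_j$, and their Gram matrix
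$\mathsf G$ satisfies
\begin{equation}\label{gram}
\mathsf G_{kk}=1+O(\sigma^2),\qquad\mathsf G_{kl}=o(\sigma^2)\quad(k\ne l).
\end{equation}

\noindent\textbf{Step 1.} We estimate the energies of the $v_k$. Write
$H_R=H-D$, where $0\le D\le\tilde V_R$. By \eqref{EL},
\[
\langle v_k,(H+\tilde\eta_k^2)v_k\rangle
=\langle w_k,(H+\tilde\eta_k^2)w_k\rangle
+\sum_{j=1}^N(\eta_j^2-\tilde\eta_k^2)c_{jk}^2.
\]
Moreover, $|w_k-v_k|\le C\sigma\sqrt\rho$, and hence
\[
\inte D(w_k^2-v_k^2)\,dx\le2\inte D|w_k||w_k-v_k|\,dx
\le C\sigma^2\inte\tilde V_R\,e^{-\eps x}\sqrt\rho\,dx=o(\sigma^2).
\]
We conclude that
\begin{equation}\label{vk}
\langle v_k,(H_R+\tilde\eta_k^2)v_k\rangle
\le\langle w_k,(H_R+\tilde\eta_k^2)w_k\rangle
+\sum_{j=1}^N(\eta_j^2-\tilde\eta_k^2)c_{jk}^2+o(\sigma^2).
\end{equation}
For $k<M$, the right side is at most $o(\sigma^2)$, because $V_R\ge\tilde V_R$.
For $k=M$, the equation of $\tilde u_M$ gives
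\[
\langle w_M,(H_R+\eps^2)w_M\rangle
\le\sigma^2\inte(\varphi'^2+\eps^2\varphi^2)\,dx
-\inte(V-\tilde V_R)_+w_M^2\,dx.
\]
The first integral equals $\int(f'+\eps f)^2$. Applying Fatou's lemma to the
second one, we obtain from \eqref{wk} and \eqref{vk} that
\begin{equation}\label{vM}
\limsup_{R\to\infty}\sigma^{-2}\langle v_M,(H_R+\eps^2)v_M\rangle
\le q_\eps(f)<0.
\end{equation}

\noindent\textbf{Step 2.} We apply \eqref{young} with $\mathcal V=V_R$ to the
family formed by $u_1,\dots,u_N$ and an orthonormal basis of
$\operatorname{span}\{v_k\}$. The matrix
$\mathsf h:=(\langle v_k,H_Rv_l\rangle)_{k,l}$ is bounded uniformly in $R$. Thus
\eqref{gram} and Step~1 yield a constant $c_0>0$ such that for large $R$,
\[
\operatorname{tr}(\mathsf G^{-1}\mathsf h)
=\sum_{k=1}^M\frac{\mathsf h_{kk}}{\mathsf G_{kk}}+o(\sigma^2)
\le-\sum_{k=1}^M\tilde\eta_k^2-c_0\sigma^2.
\]
Since $\langle u_j,H_Ru_j\rangle\le-\eta_j^2$ and
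$V_R^{p/a}\le V^{p/a}+\tilde V_R^{p/a}$, the equality case of \eqref{young}
gives $J_{N+M}\le J_N+J_M-c_0\sigma^2$.
\end{proof}

\section{Comparison estimates on a left half-line}
In this section $U$ is a ground state of $J_N$, $5/3<p<2$, and
$0<\eps<a\eta_N$. We denote
\begin{equation}\label{par}
\delta:=2-p\in\Big(0,\frac13\Big),\qquad r:=\frac\delta a\in\Big(0,\frac12\Big),
\qquad c:=a2^r\bar\rho^{-\delta},\qquad W:=V-c\rho.
\end{equation}
Note that $(1+\delta)\eps<\eps/a<\eta_N$. In terms of $s:=V/\bar V\in(0,1]$, we
have
\begin{equation}\label{Ws}
W=\bar V\big(s-a2^rs^{1/a}\big),\qquad W'=\bar V\big(1-(2s)^r\big)s'.
\end{equation}
For $0<k<\eta_N$, define
\begin{equation}\label{AY}
A_k:=\sum_{j=1}^N\frac{u_j^2}{\eta_j^2-k^2},\qquad Y_k:=1-\frac c2A_k.
\end{equation}

Since $Ve^{-2\eps x}\in L^1(\R)$ by \eqref{asy}, the Volterra equation
\[
\phi(x)=\alpha e^{-\eps x}
-\frac1\eps\int_{-\infty}^x\sinh\big(\eps(x-y)\big)V(y)\phi(y)\,dy,
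\qquad\alpha>0,
\]
has a unique solution with $\phi=O(e^{-\eps x})$ at $-\infty$. It solves
\eqref{ode} with $k=\eps$, and
\begin{equation}\label{phi}
\phi-\alpha e^{-\eps x}=o(e^{\eps x}),\qquad
\phi'+\eps\phi=-\int_{-\infty}^xe^{\eps(x-y)}V\phi\,dy=o(e^{\eps x})
\qquad\text{as }x\to-\infty.
\end{equation}
The function $\phi$ has a zero, since a positive solution would imply
$H\ge-\eps^2$. Let $z$ be its first zero, and choose $\alpha$ so that
$\phi'(z)=-1$. The integral formula in \eqref{phi}, which holds for all $x$,
shows that
\begin{equation}\label{ell}
\ell:=-\phi'/\phi>\eps\qquad\text{in }(-\infty,z).
\end{equation}
The Wronskian $\chi_\eps'\phi-\chi_\eps\phi'$ is a positive constant. Hence
$\chi_\eps/\phi$ is increasing in $(-\infty,z)$, and $\chi_\eps>0$ in
$(-\infty,z]$. By Sturm's comparison, for every $k\ge\eps$,
\begin{equation}\label{mk}
\chi_k>0\ \text{ in }(-\infty,z],\qquad\text{and}\qquad
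m_k:=\chi_k'/\chi_k\ \text{ is increasing in $k$ there}.
\end{equation}
Our goal in this section is the following proposition.

\begin{proposition}\label{prop:left}
With the above notation, we have
\begin{enumerate}
\item[(i).] $\rho'\ge2\eps\rho$ in $(-\infty,z]$;
\item[(ii).] $cA_{(1+\delta)\eps}(z)<2$;
\item[(iii).] for $\eps\le k<\eta_N$, the number
$\omega_k:=2Y_k(z)m_k(z)-Y_k'(z)$ satisfies
$\omega_k\ge2k-\delta\bar V/(2\eps)$.
\end{enumerate}
\end{proposition}

\subsection{Wronskian identities}
For two solutions $\psi_1,\psi_2$ of \eqref{ode} with $0<k<\eta_N$, set
\begin{align*}
P(\psi_1,\psi_2)&:=\psi_1'\psi_2'+(V-k^2)\psi_1\psi_2,\\
G(\psi_1,\psi_2)&:=\frac12\rho\,\psi_1\psi_2+\frac12\sum_{j=1}^N
\frac{(u_j'\psi_1-u_j\psi_1')(u_j'\psi_2-u_j\psi_2')}{\eta_j^2-k^2}.
\end{align*}
Since $(u_j'\psi-u_j\psi')'=(\eta_j^2-k^2)u_j\psi$, differentiation gives
\begin{equation}\label{PG}
P(\psi_1,\psi_2)'=V'\psi_1\psi_2,\qquad G(\psi_1,\psi_2)'=\rho'\psi_1\psi_2.
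\end{equation}
Expanding the definition, we also have
\begin{equation}\label{Gexp}
G(\psi_1,\psi_2)=\frac12A_k\psi_1'\psi_2'
-\frac14A_k'(\psi_1\psi_2)'+B_k\psi_1\psi_2,
\end{equation}
where the continuous function $B_k$ does not depend on $\psi_1,\psi_2$.

\begin{lemma}\label{lem:id}
Let $\eps\le k<\eta_N$ and $y\le z$. Let $\chi:=\chi_k/\chi_k(y)$, and let
$\psi$ solve \eqref{ode} with $\psi(y)=0$ and $\psi'(y)=-1$. Then
\begin{equation}\label{ids}
\int_{-\infty}^y\rho'\psi^2=\frac{A_k(y)}2,\qquad
\int_{-\infty}^y\rho'\chi\psi=\frac{A_k'(y)}4-\frac{m_k(y)A_k(y)}2,\qquad
\int_{-\infty}^yV'\chi\psi=k-m_k(y).
\end{equation}
\end{lemma}

\begin{proof}
Since $k<\eta_N$, both $G(\psi,\psi)$ and $G(\chi,\psi)$ vanish at $-\infty$.
The first two identities thus follow from \eqref{PG} and \eqref{Gexp}. The
Wronskian $\chi'\psi-\chi\psi'$ equals $1$, so that $\chi\psi\to1/(2k)$ and
$P(\chi,\psi)\to-k$ at $-\infty$. As $P(\chi,\psi)(y)=-m_k(y)$, the third
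identity follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:left}}
\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:left}]
(i). By \eqref{asy}, $\rho'>0$ near $-\infty$. It therefore suffices to prove
$\rho'(y)\ge2\eps\rho(y)$ for every $y\le z$ such that $\rho'>0$ in
$(-\infty,y)$, because then $\rho'$ has no first zero in $(-\infty,z]$.

Take $\chi,\psi$ from Lemma~\ref{lem:id} with $k=\eps$. Then
$\psi=\alpha_1\phi-\alpha_2\chi_\eps$ with $\alpha_1>0$ and $\alpha_2\ge0$, so
that $\psi/\phi$ is positive and nonincreasing in $(-\infty,y)$. Hence
$-\psi'/\psi\ge\ell>\eps$ and $P(\psi,\psi)\ge0$ there. It follows from
\eqref{PG} that
\begin{equation}\label{le1}
0<\int_{-\infty}^yV'\psi^2dx\le P(\psi,\psi)(y)=1.
\end{equation}
In $(-\infty,y)$, the function $\chi/\psi$ is increasing, whereas
$V'/\rho'=a\rho^{-\delta}$ is decreasing because $p<2$. Chebyshev's integral
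inequality for the measure $\rho'\psi^2dx$, together with \eqref{ids} and
\eqref{le1}, then gives
\[
\frac{A_\eps'(y)}{2A_\eps(y)}-m_\eps(y)
=\frac{\int_{-\infty}^y\rho'\chi\psi}{\int_{-\infty}^y\rho'\psi^2}
\ge\frac{\int_{-\infty}^yV'\chi\psi}{\int_{-\infty}^yV'\psi^2}
\ge\int_{-\infty}^yV'\chi\psi=\eps-m_\eps(y).
\]
Thus $A_\eps'(y)\ge2\eps A_\eps(y)$. Each $u_j$ is a multiple of
$\chi_{\eta_j}$. By \eqref{mk}, the numbers $u_j'(y)/u_j(y)=m_{\eta_j}(y)$ are
ordered like $\eta_j^2-\eps^2$. Chebyshev's sum inequality with the weights
$u_j(y)^2/(\eta_j^2-\eps^2)$ now yields
\[
\frac{\rho'(y)}{2\rho(y)}\ge\frac{A_\eps'(y)}{2A_\eps(y)}\ge\eps.
\]
This proves (i). We also record that $m_\eps\le\eps$ in $(-\infty,z]$, by (i)
and the last identity of \eqref{ids}.

\medskip
(ii). Let $h:=\delta\eps$, and let $\psi$ be as in Lemma~\ref{lem:id} with
$y=z$ and $k=\eps+h$. By Sturm's comparison, $\psi>0$ in $(-\infty,z)$, and
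\[
D:=-\frac{\psi'}\psi-\ell=\frac{h(2\eps+h)}{\phi\psi}\int_x^z\phi\psi\,dy\ge0.
\]
We regard $D$ as a function of $t:=z-x>0$. Then $D(0^+)=0$ and
$\psi/\phi=\exp\int_0^tD$. The Riccati equations of $\phi$ and $\psi$ and
\eqref{ell} give
\[
\frac{dD}{dt}=h(2\eps+h)-(2\ell+D)D\le(h-D)(2\eps+h+D).
\]
Hence $D\le h$ and $\int_0^t(h-D)\ge\log\frac{2\eps+h+D}{2\eps+h}$.
Consequently,
\begin{equation}\label{ratio}
\frac{(-\psi^2)'}{(-\phi^2)'}=\frac{\psi^2}{\phi^2}\Big(1+\frac D\ell\Big)
\le e^{2ht}\Big(1+\frac D\eps\Big)\Big(\frac{2\eps+h}{2\eps+h+D}\Big)^2
\le\frac{(2+\delta)^2}{4(1+\delta)}\,e^{2ht},
\end{equation}
since the middle expression is increasing in $D\in[0,h]$. On the other hand,
(i) and Theorem~\ref{thm:sup} give
$\rho=\rho^\delta V\le\bar\rho^\delta e^{-2ht}V$. Finally,
$(\phi'^2-\eps^2\phi^2)'=V(-\phi^2)'$ and \eqref{ell} imply
$\int_{-\infty}^zV(-\phi^2)'\le1$. We thus deduce from \eqref{ids},
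\eqref{ratio} and \eqref{num1} in the Appendix that
\[
\frac c2A_{\eps+h}(z)=c\int_{-\infty}^z\rho\,(-\psi^2)'dx
\le c\bar\rho^\delta\,\frac{(2+\delta)^2}{4(1+\delta)}
=a2^r\,\frac{(2+\delta)^2}{4(1+\delta)}<1.
\]

(iii). Take $\chi,\psi$ from Lemma~\ref{lem:id} with $y=z$. By \eqref{AY} and
\eqref{ids},
\begin{equation}\label{omega}
\omega_k=2m_k(z)+2c\int_{-\infty}^z\rho'\chi\psi\,dx
=2k-2\int_{-\infty}^zW'\chi\psi\,dx.
\end{equation}
If $k=\eps$, then $\psi=\phi$, and $\chi\psi=(m_\eps+\ell)^{-1}$ is
nonincreasing because $m_\eps\le\eps<\ell$. It is therefore bounded by its
limit $1/(2\eps)$ at $-\infty$. If $k>\eps$, Sturm's comparison gives
$\psi>0$, $-\psi'/\psi\ge\ell$ and $m_k\ge m_\eps$. In both cases,
\[
0<\chi\psi=\frac1{m_k-\psi'/\psi}\le\frac1{2\eps}\qquad\text{in }(-\infty,z).
\]
By (i), $s$ is increasing in $(-\infty,z]$. By \eqref{Ws}, $W$ increases with
$s$ up to the value $\delta\bar V/2$ at $s=1/2$, and decreases afterwards. Thus
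$\int_{-\infty}^z(W')_+\le\delta\bar V/2$, and (iii) follows from
\eqref{omega}.
\end{proof}

\section{Sign of the interaction}
This section is devoted to Theorem~\ref{thm:sign}. We keep the notation of
Section~4, assume in addition that $\eps^2\ge|J_1|$, and set
\begin{equation}\label{par2}
\beta:=\frac r6\bar V^{3/2},\qquad\nu:=\frac{2r}{25}\bar V^{1/2},\qquad
\theta_2:=\delta(2+\delta)\eps^2,\qquad\theta_1:=\frac45\theta_2.
\end{equation}
Observe that $\eps^2+\theta_2=(1+\delta)^2\eps^2$. We begin with a bound of the
error term on the whole line.

\begin{lemma}\label{lem:form}
For every $f\in H^1(\R)$,
\begin{equation}\label{form}
-\inte W'f^2dx\le\beta\|f\|_2^2+\nu\langle f,(H+\eps^2)f\rangle.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Ws}, $W'=r\bar VL(s)s'$, where $L(s):=(1-(2s)^r)/r$. Since
$2a^2\le p$, Theorem~\ref{thm:sup} gives $|s'|\le s\sqrt{2\bar V(1-s)}$. Let
$\zeta(s):=0.6(s-s^2-0.12)$. An integration by parts yields
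\[
-\inte W'f^2dx=-r\bar V\inte\big(L(s)-0.6(1-2s)\big)s'f^2dx
+2r\bar V\inte\zeta(s)ff'\,dx.
\]
We use $2r\bar V\zeta ff'\le\nu f'^2+\frac{25}2r\bar V^{3/2}\zeta^2f^2$ and
$\int f'^2=\langle f,(H+\eps^2)f\rangle+\int(\bar Vs-\eps^2)f^2$. This gives
\[
-\inte W'f^2dx\le\nu\langle f,(H+\eps^2)f\rangle
+r\bar V^{3/2}\inte\Big(\Xi(s)-\frac{0.08\,\eps^2}{\bar V}\Big)f^2dx,
\]
where
\begin{equation}\label{Xi}
\Xi(s):=s\sqrt{2(1-s)}\,\big|L(s)-0.6(1-2s)\big|+4.5(s-s^2-0.12)^2+0.08s.
\end{equation}
Lemma~\ref{lem:Xi} gives $\Xi\le0.177$, and \eqref{num2} gives
$\bar V\le7.02\,\eps^2$. Since $0.177-0.08/7.02<1/6$, we obtain \eqref{form}.
\end{proof}

The next lemma converts \eqref{form} into a lower bound of the Green function.

\begin{lemma}\label{lem:green}
Let $\eps<k<\eta_N$, and suppose that $-k^2$ is not in the spectrum of $H$. Let
$\Gamma\in H^1(\R)$ be defined by $\langle\Gamma,(H+k^2)f\rangle=f(z)$ for all
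$f\in H^1(\R)$. Then
\begin{equation}\label{green}
(\omega_k+\nu)\Gamma(z)+\beta\|\Gamma\|_2^2\ge Y_k(z).
\end{equation}
\end{lemma}

\begin{proof}
Away from $z$, the function $\Gamma$ solves \eqref{ode} and decays
exponentially. Moreover,
\[
\Gamma'(z^-)=m_k(z)\Gamma(z),\qquad\Gamma'(z^+)=\Gamma'(z^-)-1.
\]
Set $Q:=P(\Gamma,\Gamma)-cG(\Gamma,\Gamma)$. By \eqref{PG} and \eqref{Gexp}, we
have for $x\ne z$,
\[
Q'=W'\Gamma^2,\qquad
Q=Y_k\Gamma'^2-Y_k'\Gamma\Gamma'+(V-k^2-cB_k)\Gamma^2.
\]
Integrating over both half-lines, we get
\[
\inte W'\Gamma^2dx=Q(z^-)-Q(z^+)=\omega_k\Gamma(z)-Y_k(z).
\]
Since
$\langle\Gamma,(H+\eps^2)\Gamma\rangle\le\langle\Gamma,(H+k^2)\Gamma\rangle=\Gamma(z)$,
Lemma~\ref{lem:form} now gives \eqref{green}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sign}}
\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:sign}]
By Lemma~\ref{lem:eta}, the assumption \eqref{range} forces $p>5/3$. If
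$\eps=a\eta_N$, then $\int Ve^{-2\eps x}=\infty$ by \eqref{asy}, so that
$q_\eps(e^{-\eps x})=-\infty$. We may hence assume $\eps<a\eta_N$, and all the
above results apply. Write $d_j:=\eta_j^2-\eps^2>\theta_2$.

\medskip\noindent\textbf{Step 1. Reduction to the point $z$.}
Since $Ve^{-2\eps x}\in L^1(\R)$, the quadratic functional \eqref{q} is finite
on $\alpha e^{-\eps x}+H^1(\R)$ and continuous in the $H^1$ component. By
homogeneity and density, it is enough to find a negative value on this affine
space. By \eqref{phi}, the space contains $f_0:=\phi\,\mathbf 1_{(-\infty,z)}$.

Using $(\phi'+\eps\phi)'=\eps(\phi'+\eps\phi)-V\phi$ and \eqref{phi}, we obtain
for $\varphi\in H^1(\R)$,
\[
\inte\big[(f_0'+\eps f_0)^2-Vf_0^2\big]dx=0,\qquad
\inte\big[(f_0'+\eps f_0)(\varphi'+\eps\varphi)-Vf_0\varphi\big]dx=-\varphi(z).
\]
Integrating $(u_j'\phi-u_j\phi')'=d_ju_j\phi$ gives
$\langle u_j,f_0\rangle=u_j(z)/d_j$. For $v\in H^1(\R)$ orthogonal to
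$u_1,\dots,u_N$, define
\[
f_v:=f_0-\sum_{j=1}^N\frac{u_j(z)}{d_j}u_j+v.
\]
Then $f_v$ is orthogonal to all $u_j$, and the above identities yield
\begin{equation}\label{qv}
q_\eps(f_v)=A_\eps(z)-2v(z)+\langle v,(H+\eps^2)v\rangle.
\end{equation}
If $H$ has an eigenvalue in $(-\eta_N^2,-\eps^2)$, then \eqref{qv} is negative
for a large multiple $v$ of the eigenfunction. We therefore assume that $H$ has
no spectrum in this interval.

\medskip\noindent\textbf{Step 2. Choice of the trial function.}
For $0\le\theta\le\theta_1$, let $k=k(\theta):=\sqrt{\eps^2+\theta}$. The
continuous function $\theta\mapsto\theta(\omega_k+\nu)$ vanishes at $0$. By
Proposition~\ref{prop:left}~(iii) and \eqref{num3}, its value at $\theta_1$ is
at least $\beta$. Hence we can fix $\theta\in(0,\theta_1]$ such that
$\omega_k+\nu=\beta/\theta$. Let $\Gamma$ be as in Lemma~\ref{lem:green} for
this $k$. Then \eqref{green} becomes
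\begin{equation}\label{green2}
\Gamma(z)+\theta\|\Gamma\|_2^2\ge\frac\theta\beta Y_k(z).
\end{equation}
Since $\langle u_j,\Gamma\rangle=-u_j(z)/(d_j-\theta)$, the function
$v:=\Gamma+\sum_j\frac{u_j(z)}{d_j-\theta}u_j$ is orthogonal to all $u_j$, and
\[
\langle v,(H+k^2)v\rangle=v(z)=\Gamma(z)+A_k(z),\qquad
\|v\|_2^2=\|\Gamma\|_2^2-\sum_{j=1}^N\frac{u_j(z)^2}{(d_j-\theta)^2}.
\]
We insert these into \eqref{qv} and use
$\frac1d-\frac1{d-\theta}+\frac\theta{(d-\theta)^2}=\frac{\theta^2}{d(d-\theta)^2}$.
Together with \eqref{green2}, this gives
\begin{equation}\label{qfin}
\begin{aligned}
q_\eps(f_v)&=-\Gamma(z)-\theta\|\Gamma\|_2^2
+\theta^2\sum_{j=1}^N\frac{u_j(z)^2}{d_j(d_j-\theta)^2}\\
&\le\frac\theta\beta\bigg[-1+\sum_{j=1}^Nu_j(z)^2
\Big(\frac c{2(d_j-\theta)}+\frac{\beta\theta}{d_j(d_j-\theta)^2}\Big)\bigg].
\end{aligned}
\end{equation}

\noindent\textbf{Step 3. Conclusion.} We claim that for $d>\theta_2$,
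\begin{equation}\label{last}
\frac c{2(d-\theta)}+\frac{\beta\theta}{d(d-\theta)^2}\le\frac c{2(d-\theta_2)}.
\end{equation}
The left side increases with $\theta$, so we may take $\theta=\theta_1$. As
$\theta_2-\theta_1=\theta_1/4$, the claim then reads
$8\beta(d-\theta_2)\le cd(d-\theta_1)$. By \eqref{num4},
$8\beta\le2c\theta_2$, and
\[
d(d-\theta_1)-2\theta_2(d-\theta_2)=(d-1.4\,\theta_2)^2+0.04\,\theta_2^2>0.
\]
This proves \eqref{last}. Since $d_j-\theta_2=\eta_j^2-(1+\delta)^2\eps^2$, we
conclude from \eqref{qfin}, \eqref{last} and Proposition~\ref{prop:left}~(ii)
that
\[
q_\eps(f_v)\le\frac\theta\beta\Big[\frac c2A_{(1+\delta)\eps}(z)-1\Big]<0.
\qedhere
\]
\end{proof}

\section{Existence and nonexistence of minimizers}
We can now prove the main theorem, starting with the existence part.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}~(i)]
Fix $1<p<2$. The scalar problem $J_1$ is attained. Let $N\ge2$, and assume by
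induction that $J_1,\dots,J_{N-1}$ are attained. Given $1\le k<N$, take ground
states of $J_k$ and $J_{N-k}$. Denote their last eigenvalues by $-\eta^2$ and
$-\eps^2$, labelled so that $0<\eps\le\eta$.

If $\eps>(p-1)\eta$, then $J_N<J_k+J_{N-k}$ by Lemma~\ref{lem:GLN}~(iii).
Suppose that $\eps\le(p-1)\eta$. Lemma~\ref{lem:eta} gives $\eps^2\ge|J_1|$, so
that Theorem~\ref{thm:sign} applies to the ground state with the decay rate
$\eta$. Proposition~\ref{prop:glue} then yields the same strict inequality.
Thus \eqref{bind} holds, and $J_N$ is attained by Lemma~\ref{lem:GLN}~(iv).
\end{proof}

For completeness, we recall the duality argument of \cite{FGL} which gives the
nonexistence part.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}~(ii)]
The case $p=2$ is \cite[Theorem~7]{FGL}. Let $2<p<3$ and
$\gamma:=\frac1a+\frac12\in(1,\frac32)$. By \cite[Theorem~1.1]{OAI}, the
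min-max levels $-t_j\le0$ of $-\partial_x^2-\mathcal V$ satisfy
\[
\sum_{j\ge1}t_j^\gamma\le L^{(1)}\inte\mathcal V^{p/a}dx
\qquad\text{for all }0\le\mathcal V\in L^{p/a}(\R),
\]
where $L^{(1)}$ is the best constant for the first eigenvalue alone. The
function $F(t):=-t+\frac a{pL^{(1)}}t^\gamma$ has a unique minimum point
$t_*>0$ on $[0,\infty)$. Applying \eqref{young} to a rescaled optimal potential
for $L^{(1)}$ gives $J_1\le F(t_*)$. Conversely, for $U\in\cM_N$ and
$\mathcal V=|U|^{2a}$, the equality case of \eqref{young} gives
\[
E_p(U)\ge\sum_{j=1}^NF(t_j)\ge NF(t_*)\ge NJ_1.
\]
Hence $J_N=NJ_1$ by Lemma~\ref{lem:GLN}~(i). A minimizer would have
$t_1=t_2=t_*>0$, which is impossible because the eigenvalues are simple.
\end{proof}

\appendix
\section{Auxiliary estimates}
This appendix verifies the elementary inequalities used in Sections~2, 4 and~5.

\begin{lemma}\label{lem:g}
The function $g(\vartheta)=\frac{5\cos^2\vartheta}{2(2.6+\sin\vartheta)}$
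satisfies $g^2+\frac12g'^2\le\cos^2\vartheta$ on $[0,\pi/2]$.
\end{lemma}

\begin{proof}
With $S:=\sin\vartheta\ge0$ and $u:=2.6+S$, we have
$\cos^2\vartheta-g^2-\frac12g'^2=6.25\,u^{-4}\Pi(S)\cos^2\vartheta$, where
\begin{align*}
\Pi(S)&=0.16u^4-(1-S^2)u^2-\tfrac12(1+5.2S+S^2)^2\\
&=0.051616+S\,(0.84864-2.2704S+1.664S^2)+0.66S^4.
\end{align*}
The quadratic in parentheses has a negative discriminant, so $\Pi(S)>0$.
\end{proof}

\begin{lemma}\label{lem:Xi}
For $0<r\le1/2$, the function \eqref{Xi} satisfies $\Xi\le0.177$ on $(0,1]$.
\end{lemma}

\begin{proof}
Set $\Theta(s):=L(s)-0.6(1-2s)$ and $K(s):=4.5(s-s^2-0.12)^2+0.08s$, so that
$K''=11.16-54s(1-s)$. Since $(x^r-1)/r$ increases with $r$, we have with
$t:=\sqrt{2s}$,
\begin{equation}\label{sandwich}
(1-t)(1.4-0.6t)\le\Theta(s)\le-\log(2s)-0.6(1-2s).
\end{equation}
The left side is nonnegative for $s\le1/2$. The right side is nonpositive for
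$1/2\le s\le1$, because $\log x\ge(x-1)\log2$ on $[1,2]$.

\medskip\noindent\textbf{Case 1: $s\le1/2$.} For $s_1>0$ and
$\alpha_1\ge-\log(2s_1)-1.6$, the inequality $s\log(s_1/s)\le s_1-s$ and
\eqref{sandwich} give
\[
\Xi(s)\le\Xi_1(s):=\sqrt2\,(1-s/2)(s_1+\alpha_1s+1.2s^2)+K(s).
\]
We choose the parameters as in the following table, where the values of $\Xi_1$
are rounded upwards.
\[
\begin{array}{c|c|c|c|c}
\text{interval}&s_1&\alpha_1&\Xi_1\text{ at the left end}&
\Xi_1\text{ at the right end}\\ \hline
{[0,0.1]}&0.07&0.367&0.1638&0.1716\\
{[0.1,0.2]}&0.15&-0.396&0.1765&0.1745\\
{[0.2,0.3]}&0.25&-0.906&0.1719&0.1641\\
{[0.3,0.5]}&0.40&-1.376&0.1749&0.1288
\end{array}
\]
The function $\Xi_1''=\sqrt2(2.4-\alpha_1-3.6s)+K''$ is decreasing on $[0,1/2]$
and positive at each right endpoint. Thus $\Xi_1$ is convex on each interval,
and $\Xi\le0.177$ there.

\medskip\noindent\textbf{Case 2: $1/2\le s\le0.85$.} By \eqref{sandwich}, we
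have for all $s\ge1/2$ and $t_1>0$,
\begin{equation}\label{tan}
|\Theta(s)|\le2t-1.4-1.2s\le t_1-1.4+(2/t_1-1.2)s.
\end{equation}
Taking $t_1=1.2$ and using $s\sqrt{2(1-s)}\le(2/3)^{3/2}<0.545$, we get
\[
\Xi(s)\le0.545\Big(\frac7{15}s-0.2\Big)+K(s).
\]
With $x:=2s-1\in[0,1]$, the derivative of the right side is at least
$0.334-9x(0.13-x^2/4)$, and $9x(0.13-x^2/4)<0.325$. The right side is therefore
increasing, and at $s=0.85$ it is less than $0.1755$.

\medskip\noindent\textbf{Case 3: $0.85\le s\le1$.} Taking $t_1=1.4$ in
\eqref{tan}, we obtain for every $y_1>0$,
\[
\Xi(s)\le\Xi_2(s):=\frac8{35}s^2\Big(\frac{y_1}2+\frac{1-s}{y_1}\Big)+K(s),
\qquad\Xi_2''\ge K''-\frac{32}{35y_1}.
\]
On $[0.85,0.95]$ we take $y_1=0.4$, and on $[0.95,1]$ we take $y_1=0.2$. In both
cases $\Xi_2$ is convex. Its endpoint values are at most $0.1633$ and $0.1667$
on the first interval, and $0.1719$ and $0.1677$ on the second one.
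\end{proof}

\begin{lemma}\label{lem:num}
Let $5/3<p<2$, and use the notation \eqref{par} and \eqref{par2}. Then
\begin{equation}\label{num1}
a2^r\,\frac{(2+\delta)^2}{4(1+\delta)}<1.
\end{equation}
If $\eps^2\ge|J_1|$, then moreover
\begin{gather}
\lambda:=\bar V/\eps^2\le7.02\,(1-0.9\delta),\label{num2}\\
\beta\le\theta_1\Big(2\sqrt{\eps^2+\theta_1}-\frac{\delta\bar V}{2\eps}\Big),
\label{num3}\\
4\beta\le c\theta_2.\label{num4}
\end{gather}
\end{lemma}

\begin{proof}
Recall that $a=1-\delta$ and $0<\delta<1/3$. Since
$r\log2\le0.7\delta(1+1.5\delta)$, the logarithm of the left side of
\eqref{num1} is at most
\[
-\delta-\frac{\delta^2}2+0.7\delta(1+1.5\delta)+\frac{\delta^2}4
=-0.3\delta+0.8\delta^2<0.
\]

We have
$\frac{a\log(1/a)}{3-p}\le\frac\delta{1+\delta}\le\log(1+\delta)$, that is,
$a^{-a/(3-p)}\le3-p$. Hence \eqref{rhobar} and \eqref{etalow} give
\[
\lambda\le\frac{p(p+1)}{3-p}\,(ab_0^2)^{-\frac a{3-p}}
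\le(2-\delta)(3-\delta)\,(1.04)^{4\frac{1-\delta}{1+\delta}}.
\]
The right side is a product of positive, decreasing and convex functions of
$\delta$, and is thus convex. It is less than $7.02$ at $\delta=0$, and less
than $4.81<7.02\cdot0.7$ at $\delta=1/3$. This proves \eqref{num2}.

Since $\sqrt{\eps^2+\theta_1}\ge(1+0.8\delta)\eps$, the estimate \eqref{num3}
follows from
\begin{equation}\label{red}
\frac{\lambda^{3/2}}6\le3.2\,(1-\delta)\Big(1+\frac\delta2\Big)
\Big(1+0.8\delta-\frac{\delta\lambda}4\Big).
\end{equation}
By \eqref{num2}, the left side of \eqref{red} is at most
\[
3.1\,(1-0.9\delta)(1-0.45\delta)=3.1\,(1-1.35\delta+0.405\delta^2),
\]
while the right side is at least
\[
3.2\,(1-0.5\delta-0.5\delta^2)(1-0.955\delta+1.57\delta^2)
\ge3.2\,(1-1.455\delta+1.35\delta^2).
\]
The difference of these two bounds is $0.1-0.471\delta+3.0645\delta^2$, which is
positive for all $\delta$. Thus \eqref{red} holds.

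Finally, \eqref{rhobar} gives
$c=a2^r\bar V/\bar\rho=2b_0\,a2^r\sqrt{p\bar V}$. We have $b_0>0.9245$,
$a2^r=\frac a2\,2^{1/a}\ge\frac{e\log2}2>0.942$ and
$\sqrt p\,(2+\delta)\ge2\sqrt2$. Moreover, \eqref{num2} gives
$\lambda/a\le7.02\cdot1.05=7.371$. Therefore
\[
\frac{4\beta}{c\theta_2}=\frac{\lambda/a}{3b_0\,a2^r\sqrt p\,(2+\delta)}
\le\frac{7.371}{7.388}<1,
\]
which is \eqref{num4}.
\end{proof}

\end{document}
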